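\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\E}{\mathbb E}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\allowdisplaybreaks

\begin{document}

\title[A unitary Grothendieck theorem for Bessel sequences]
{A unitary Grothendieck theorem for Bessel sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\{x_j\}_{j\in\N}$ be a Bessel sequence with Bessel bound $1$ in a separable infinite-dimensional complex Hilbert space $H$. We prove that some unitary operator from $H$ onto $L^2([0,1])$ maps every $x_j$ into the unit ball of $L^\infty([0,1])$. Liehr, Taylor and Yu had obtained an isometric embedding with this property. As a consequence, we solve Olevskii's extension problem for complete systems with the optimal constant: if a sequence in $L^2(E)$ extends to an orthonormal basis of $L^2([0,1])$, then it extends to one that is bounded by $\lambda([0,1]\setminus E)^{-1/2}$ outside $E$. The proof rests on a remainder term in the Ball--Prodromou inequality for sections of the polydisc. For real scalars we obtain both results up to a factor $1+\eps$.
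\end{abstract}

\maketitle

\section{Introduction and results}

\subsection{}
By Grothendieck's theorem, the inner products of unit vectors $x_1,\dots,x_N$ in a Hilbert space can be written as $\int f_j\overline{g_k}$, where the functions $f_j$ and $g_k$ live on a probability space and are bounded by an absolute constant \cite[Theorem 3.4]{Pisier}. If one insists on $f_j=g_j$, the best bound has order $\sqrt{\log N}$, as Kashin and Szarek showed \cite{KS}. Olevskii asked whether the logarithm disappears for Bessel sequences with Bessel bound $1$, that is, under the assumption
\[
\Big\|\sum_j c_jx_j\Big\|^2\le\sum_j|c_j|^2
\]
for all finitely supported scalar sequences; see \cite[Remark 3.7]{Pisier}. Kashin \cite{Kashin} settled the version in which only the inner products with $j\ne k$ are prescribed. Liehr, Taylor and Yu \cite[Theorem 1.1]{LTY} then proved that for every such sequence $\{x_j\}_{j\in\N}$ there are functions on $[0,1]$ with
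\begin{equation}\label{eq:LTY}
\|f_j\|_{L^\infty}\le1,\qquad
\langle x_j,x_k\rangle=\int_0^1f_j\overline{f_k},\qquad j,k\in\N.
\end{equation}
As in \cite{LTY}, scalars are complex unless we say otherwise.

\subsection{}
The problem from which this question arose concerns \emph{complete} systems \cite[p.~58]{OlBook}, and this aspect is left open in \cite{LTY}. The closest result we know of is finite-dimensional. Ryutin \cite{Ryutin} proved that a real matrix $0\le G\le I$ of rank $r$ is the Gram matrix of functions on $r$ atoms of equal mass that are bounded by an unspecified absolute constant. These functions span the corresponding $L^2$ space. However, completeness does not survive the weak limits that lead from finite to infinite sequences.

Our main result shows that completeness can be added to \eqref{eq:LTY} with no loss in the constant.

\begin{theorem}\label{thm:main}
Let $H$ be a separable infinite-dimensional complex Hilbert space and let $\{x_j\}_{j\in\N}\subset H$ be a Bessel sequence with Bessel bound $1$. Then there is a unitary operator $U$ from $H$ onto $L^2([0,1])$ such that
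\[
\|Ux_j\|_{L^\infty([0,1])}\le1,\qquad j\in\N.
\]
\end{theorem}

In particular, the functions in \eqref{eq:LTY} can be chosen complete in $L^2([0,1])$ whenever the $x_j$ span an infinite-dimensional space, which is clearly necessary. The bound cannot be lowered if one of the $x_j$ is a unit vector.

\subsection{}
Let $\lambda$ denote Lebesgue measure and let $E\subset[0,1]$ be measurable. Olevskii \cite{Ol69} characterized the sequences in $L^2(E)$ that extend to an orthonormal basis of $L^2([0,1])$; this is the equivalence of (i) and (ii) below. He asked in \cite[p.~58]{OlBook} when a uniformly bounded basis can be obtained. In \cite[Theorem 1.2]{LTY} the extension is optimally bounded outside $E$, but need not be complete. The two properties can be had together.

\begin{theorem}\label{thm:ext}
Suppose that $\nu=\lambda([0,1]\setminus E)>0$, and let $\{u_j\}_{j\in\N}\subset L^2(E)$ have Gram matrix $G$. The following are equivalent.
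\begin{enumerate}
\item[(i)] There is an orthonormal basis $\{\phi_j\}_{j\in\N}$ of $L^2([0,1])$ with $\phi_j|_E=u_j$ for all $j$.
\item[(ii)] The sequence $\{u_j\}$ is complete in $L^2(E)$, and $I-G$ is an orthogonal projection of infinite rank on $\ell^2$.
\item[(iii)] There is a basis as in \textup{(i)} with $\|\phi_j\|_{L^\infty([0,1]\setminus E)}\le\nu^{-1/2}$ for all $j$.
\end{enumerate}
For no set $E$ can $\nu^{-1/2}$ be replaced by a smaller constant.
\end{theorem}

Thus $\{u_j\}$ extends to a complete uniformly bounded orthonormal system if and only if it is uniformly bounded and satisfies (ii).

\subsection{}
The proof of \eqref{eq:LTY} is based on a theorem of Ball and Prodromou \cite{BP}: if $A\ge0$ is a real $N\times N$ matrix, then its range contains a point $w\in[-1,1]^N$ with $\|Aw\|\ge\|A\|_{\HS}$. To keep the constant $1$ in Theorem \ref{thm:main}, we need to know when this inequality is almost an equality. Over $\CC$, this happens only near diagonal matrices. Write $\D$ for the closed unit disc.

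\begin{theorem}\label{thm:rem}
For every positive semidefinite complex $N\times N$ matrix $A$ there is $w\in\ran A\cap\D^N$ such that
\[
\|Aw\|^2\ge\|A\|_{\HS}^2+10^{-8}\sum_{j\ne k}|A_{jk}|^2.
\]
\end{theorem}

We deduce Theorem \ref{thm:main} as follows. A function missing from the span of the $f_j$ can be inserted by spreading it thinly over many indices. This preserves the Gram matrix and violates the bound only slightly. Theorem \ref{thm:rem} allows us to restore the bound exactly by a small correction, and we then iterate.

The spreading device goes back to Olevskii \cite{Ol66}; see also Ovsepian and Pe\l czy\'nski \cite{OP}. Counting active constraints at an extreme point and inducting over subspaces is the idea behind the Ball--Prodromou inequality. Our use of separation and weak compactness is modelled on \cite{LTY}, and the walk in Lemma \ref{lem:fill} is in the spirit of the rounding procedures of discrepancy theory \cite{BF,Bansal}.

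\subsection{}
Theorem \ref{thm:rem} is false over $\R$. Indeed, if $A$ is the projection onto the plane $w_1+w_2+w_3=0$, then every vertex of the corresponding section of $[-1,1]^3$ satisfies $\|Aw\|^2=2=\|A\|_{\HS}^2$. For real scalars a much shorter argument gives the following.

\begin{proposition}\label{prop:real}
For every $\eps>0$, Theorems \ref{thm:main} and \ref{thm:ext} hold for real Hilbert spaces and real-valued functions with the bounds $1+\eps$ and $(1+\eps)\nu^{-1/2}$ in place of $1$ and $\nu^{-1/2}$.
\end{proposition}

The criterion for a complete uniformly bounded extension is therefore the same over both fields. We do not know whether $\eps=0$ is allowed in the real case.

\subsection*{Usage of Large Language Models}
The arguments and the text of this paper were produced by a large language model. They have not been checked in a proof assistant.

\section{Proofs of the results}

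On $\CC^N$ we write $\|w\|$ for the Euclidean norm, $\|w\|_\infty$ for the maximum norm, and $Q[w]=\langle Qw,w\rangle$ for a Hermitian matrix $Q$. The positive part of $Q$ is $Q_+$. The orthogonal projection onto a subspace $V$ is $P_V$, and $I_S$ is the projection onto the coordinates in $S$. A random vector is \emph{simple} if it takes finitely many values, and \emph{centered} if its mean is zero. The letter $C$ denotes absolute constants.

We use the following form of the Ball--Prodromou theorem \cite[Proposition 2.3]{LTY}.

\begin{theorem}[Liehr--Taylor--Yu]\label{thm:BP}
Every real symmetric $n\times n$ matrix $G$ with $0\le G\le I$ equals $\E ss^T$ for a simple random vector $s$ in $[-1,1]^n$.
\end{theorem}

Multiplying by an independent sign makes $s$ centered. If $G=P_T$, then $s$ takes its values in $T$.

\subsection{The remainder term}
We begin with an estimate that is effective when the eigenvalues are of comparable size. It allows the polydisc to be shifted, so that different scales can be combined later.

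\begin{lemma}\label{lem:one}
Let $V\subseteq\CC^N$ be a subspace and let $\Delta$ be a diagonal matrix with $0\le\Delta_{jj}\le1-(P_V)_{jj}$. Let $\|u\|_\infty\le1/2$ and $0\le c\le1/10$. Then there is a centered simple random vector $z$ in $V$ such that $u+z\in\D^N$ and, for all $0\le Q\le P_V$,
\[
\E Q[z]\ge\tr Q+c\tr(Q\Delta)-4c^2\tr(P_V\Delta)-3\|u\|^2.
\]
\end{lemma}

\begin{proof}
For a subspace $W\subseteq V$, let $\mathcal C_W$ be the set of matrices $\E zz^*$, where $z$ is a centered simple random vector in $W$ with $u+z\in\D^N$. This set is convex, contains $0$, and is compact by Carath\'eodory's theorem. Put
\[
\delta(W)=\min_{G\in\mathcal C_W}\ \max_{0\le Q\le P_W}\tr\big(Q(I+c\Delta-G)\big)\ge0.
\]
We must show that $\delta(V)\le4c^2\tr(P_V\Delta)+3\|u\|^2$.

\emph{Step 1: an extremal configuration.}
Choose $W$ of least dimension $d$ with $\delta:=\delta(W)\ge\delta(V)$. We may assume $d\ge1$. By the minimax theorem there is a saddle point $(G,Q)$ for $\delta(W)$. Since $\mathcal C_{\ran Q}\subseteq\mathcal C_W$, we have $\delta(\ran Q)\ge\delta$, so $\ran Q=W$. As $Q$ is a maximizer and is invertible on $W$, the matrix $P_W(I+c\Delta)P_W-G$ has no negative part, and its trace is $\delta$. Hence
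\begin{equation}\label{eq:saddle}
\begin{gathered}
G\le P_W(I+c\Delta)P_W,\qquad \tr G=d+c\tr(P_W\Delta)-\delta,\\
\tr(QG)=\tr Q+c\tr(Q\Delta)-\delta.
\end{gathered}
\end{equation}
Write $G=\E zz^*$. Then $z$ maximizes $\E Q[z]$ among the random vectors that define $\mathcal C_W$. Put $w=u+z$ and $F=\{j:|w_j|=1\}$. For each value of $z$, no nonzero $v\in W$ vanishes on $F$; otherwise adding a small multiple of $\pm v$ would increase $\E Q[z]$. Thus $r:=\#F-d\ge0$. From $d+\E r\le\E\|w\|^2=\|u\|^2+\tr G$ we get
\begin{equation}\label{eq:count}
\E r+\delta\le\|u\|^2+c\tr(P_V\Delta).
\end{equation}
For $c=0$ this proves $\delta(V)\le\|u\|^2$, for every $V$. Return to general $c$, and apply this special case to $W$. By the maximality of $z$ it gives $\tr(QG)\ge\tr Q-\|u\|^2$, that is,
\begin{equation}\label{eq:delta}
\delta\le\|u\|^2+c\tr(Q\Delta).
\end{equation}

\emph{Step 2: tangential directions.}
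Fix a value of $z$. For $j\in F$ let
\[
\theta_j=\re(\overline{w_j}z_j)=1-\re(\overline{w_j}u_j)\ge\tfrac12.
\]
Define an injective map $J:W\to\CC^F$ by $(Jv)_j=v_j/(iw_j\sqrt{\theta_j})$, and let $X=J^*J$. The real space $T=JW\cap\R^F$ has dimension at least $2d-\#F=d-r$. By Theorem \ref{thm:BP} there is a centered $s$ in $T\cap[-1,1]^F$ with second moment $P_T$. Put $v=J^{-1}s$.

The mean of $Q[v]$ is the trace of the form $Q[J^{-1}\,\cdot\,]$ on $T+iT$, a complex subspace of $JW$ of codimension at most $r$. On $JW$ this form has the same eigenvalues as $Q^{1/2}X^{-1}Q^{1/2}$ on $W$. The latter operator dominates $Q^{1/2}(2-X)Q^{1/2}$, whose eigenvalues are at most $2$. By the min-max principle,
\begin{equation}\label{eq:tangent}
\E(Q[v]\mid z)\ge\tr(Q(2-X))-2r
=2\tr Q-\sum_{j\in F}\frac{Q_{jj}}{\theta_j}-2r.
\end{equation}
Since $(1-x)^{-1}\le1+x+2x^2$ for $|x|\le1/2$, we have for every $j$
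\[
\frac{\mathbf 1_{\{j\in F\}}}{\theta_j}\le|w_j|^2+\re(\overline{w_j}u_j)+2|u_j|^2,
\]
where the left side is read as $0$ for $j\notin F$. The right side has mean $G_{jj}+4|u_j|^2$. With $y_j=1-(P_W)_{jj}\ge\Delta_{jj}$ we have $\|\Delta^{1/2}P_We_j\|\le\sqrt{\Delta_{jj}}+\sqrt{y_j}\le2\sqrt{y_j}$. So \eqref{eq:saddle} gives $G_{jj}\le1-(1-4c)\Delta_{jj}$. Averaging \eqref{eq:tangent}, we obtain
\begin{equation}\label{eq:gain}
\E Q[v]\ge\tr Q+(1-4c)\tr(Q\Delta)-4\|u\|^2-2\E r.
\end{equation}

\emph{Step 3: comparison.}
Fix $\alpha>1/2$ and consider the centered vector $z'=(1-\alpha\eps^2)z+\eps v$. For $j\in F$,
\[
|u_j+z_j'|^2=1-\eps^2\theta_j(2\alpha-s_j^2)+O(\eps^3).
\]
Only finitely many values occur, so $u+z'\in\D^N$ for small $\eps$. Maximality of $z$ yields
\[
(1-\alpha\eps^2)^2\E Q[z]+\eps^2\E Q[v]\le\E Q[z].
\]
Letting $\eps\to0$ and then $\alpha\to1/2$, we find $\E Q[v]\le\tr(QG)\le\tr Q+c\tr(Q\Delta)$. Together with \eqref{eq:gain} and \eqref{eq:count} this gives
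\[
\tfrac12\tr(Q\Delta)\le(1-5c)\tr(Q\Delta)\le6\|u\|^2+2c\tr(P_V\Delta).
\]
Substituting into \eqref{eq:delta} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rem}]
Let $Q=A^2$. For $t\ge0$ let $Q_t=(Q-t)_+$, let $V_t$ be its range, $P_t=P_{V_t}$ and $d_t=\dim V_t$. Put
\[
m(t)=\max_{w\in V_t\cap\D^N}Q_t[w],\qquad \sigma(t)=m(t)-\tr Q_t.
\]
Our task is to bound $\sigma(0)$ from below.

\emph{Step 1: monotonicity.}
Choose a maximizer $w^t$ that is an extreme point of $V_t\cap\D^N$. It has at least $d_t$ unimodular coordinates, so $\gamma(t):=\|w^t\|^2-d_t\ge0$. For $t'<t$ we have
\[
m(t')\ge Q_{t'}[w^t]=m(t)+(t-t')(d_t+\gamma(t)),
\]
whereas $\tr Q_{t'}-\tr Q_t=\int_{t'}^td_x\,dx$. Summing over finer and finer partitions of $[t',t]$ gives
\begin{equation}\label{eq:mono}
\sigma(t')-\sigma(t)\ge(t-t')\inf_{[t',t]}\gamma.
\end{equation}
In particular $\sigma$ is nonincreasing. It vanishes for large $t$.

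\emph{Step 2: one spectral window.}
Let $\tau,\ell>0$, put $a=\tau+\ell$ and $\Pi=P_{\tau+2\ell}-P_{\tau+4\ell}$, and let $\Delta_\tau$ be the diagonal part of $I-P_\tau$. We claim that, for $0\le c\le1/10$,
\begin{equation}\label{eq:window}
\frac c2\,\ell\tr(\Pi\Delta_\tau)
\le36\big(\sigma(\tau+\ell)-\sigma(\tau+6\ell)\big)+20c^2\ell\tr(P_{\tau+\ell}\Delta_\tau).
\end{equation}
Take $b\in[4\ell,5\ell]$ and write $t=a+b$, $w=w^t$, $\gamma=\gamma(t)$. Let $F=\{j:|w_j|>1/2\}$ and $u=I_{F^c}w$. Then $\#F\le d_t+4\gamma$ and $\|u\|^2\le\gamma$. Let $V$ consist of the vectors in $V_a$ that vanish on $F$, and put
\[
R=P_a-P_V,\qquad B=Q_a-Q_t.
\]
Then $R$ is a projection of rank at most $d_t+4\gamma$, and $\ell\Pi\le B\le bP_a-\ell\Pi$. Therefore
\[
\tr(P_VB)=\tr B-\tr(RB)\ge\tr B-b(d_t+4\gamma)+\ell\tr(R\Pi).
\]
Apply Lemma \ref{lem:one} to $V$, $\Delta_\tau$, $u$ and the matrix $P_VBP_V/b$. The resulting $z$ satisfies $w+z\in V_a\cap\D^N$, so
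\begin{align*}
m(a)&\ge Q_a[w]+\E B[z]\\
&\ge m(t)+bd_t+\tr(P_VB)+c\ell\|\Delta_\tau^{1/2}P_V\Pi\|_{\HS}^2
-4c^2b\tr(P_a\Delta_\tau)-3b\gamma.
\end{align*}
Since $\tr B=\tr Q_a-\tr Q_t$, it follows that
\[
\ell\tr(R\Pi)+c\ell\|\Delta_\tau^{1/2}P_V\Pi\|_{\HS}^2
\le\sigma(a)-\sigma(t)+35\ell\gamma+20c^2\ell\tr(P_a\Delta_\tau).
\]
From $\Pi=R\Pi+P_V\Pi$ we get $\tr(\Pi\Delta_\tau)\le2\tr(R\Pi)+2\|\Delta_\tau^{1/2}P_V\Pi\|_{\HS}^2$. Now use $\sigma(t)\ge\sigma(\tau+6\ell)$, take the infimum over $b$, and apply \eqref{eq:mono}. This proves \eqref{eq:window}.

\emph{Step 3: integration.}
Let $\mu_j$ be the spectral probability measure of $Q$ at $e_j$, so that $\mu_j((t,\infty))=(P_t)_{jj}$. Put $\mu=\sum_j\mu_j\otimes\mu_j$ and
\[
S=\iint_{q<p}\frac{(p-q)^2}{p}\,d\mu(p,q)<\infty.
\]
The variance of $\sqrt p$ under $\mu_j$ is $(A^2)_{jj}-A_{jj}^2$. Hence
\[
\sum_{j\ne k}|A_{jk}|^2=\iint_{q<p}(\sqrt p-\sqrt q)^2\,d\mu\le S.
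\]
Note also that
\begin{align*}
\tr(\Pi\Delta_\tau)&=\mu\{\tau+2\ell<p\le\tau+4\ell,\ q\le\tau\},\\
\tr(P_{\tau+\ell}\Delta_\tau)&=\mu\{\tau+\ell<p,\ q\le\tau\}.
\end{align*}
Integrate \eqref{eq:window} over $0<\ell<\tau$ against $d\ell\,d\tau/(\ell\tau)$. To the integral of $\ell\tr(\Pi\Delta_\tau)$, a pair $q<p$ contributes at least
\[
\int_{(p+q)/2}^p\frac{p-\tau}{4}\,\frac{d\tau}{\tau}\ge\frac{(p-q)^2}{32p}.
\]
To the integral of $\ell\tr(P_{\tau+\ell}\Delta_\tau)$ it contributes
\[
\int_q^p\min(p-\tau,\tau)\,\frac{d\tau}{\tau}
\le\int_q^p\frac{2(p-\tau)}{p}\,d\tau=\frac{(p-q)^2}{p}.
\]
Finally, by the substitution $\ell=x\tau$ and Frullani's formula, the integral of $\sigma(\tau+\ell)-\sigma(\tau+6\ell)$ is
\[
\sigma(0+)\int_0^1\log\frac{1+6x}{1+x}\,\frac{dx}x\le5\sigma(0).
\]
Thus $cS/64\le180\sigma(0)+20c^2S$. The choice $c=1/2560$ gives $S\le10^8\sigma(0)$.
\end{proof}

\subsection{Restoring the bound}
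Fix a positive semidefinite matrix $A$. Write $A=A_0+A_1$, where $A_0$ is the diagonal part, and put
\[
D=A_0^2=\diag(D_j),\qquad \beta=\|A_1\|_{\HS}^2.
\]
We say that $\omega\ge0$ is a \emph{loss bound at scale} $a\in(0,1/3]$ if the following holds. For all $p\in\CC^N$ and $r\in[0,1]^N$ with $a\le r_j-|p_j|\le3a$ for every $j$, there is a centered simple random vector $v$ in $\ran A$ such that
\begin{equation}\label{eq:lossdef}
|p_j+v_j|\le r_j\ \text{ for all }j,\qquad
\E\|Av\|^2\ge D[r]-D[p]-\omega.
\end{equation}
For diagonal $A$ one can take $\omega=0$, by moving each coordinate along a tangent to the circle of radius $|p_j|$. The next lemma bounds the loss in general, independently of $\tr D$.

\begin{lemma}\label{lem:fill}
\textup{(a)} The number $C\beta$ is a loss bound at scale $1/3$.

\textup{(b)} For every $\delta>0$ there is $a_0>0$, depending only on $\delta$, such that $\delta\beta$ is a loss bound at some scale $a\in[a_0,\delta]$.
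\end{lemma}

\begin{proof}
Let $Y$ be the projection onto $\ker A$, and write $y_j=Y_{jj}$ and $y(S)=\sum_{j\in S}y_j$. Since $A_0Y=-A_1Y$, we have $\sum_jD_jy_j\le\beta$. We shall prove that, for all $\kappa\in(0,1]$ and $L\ge2$,
\begin{equation}\label{eq:loss}
C\beta\Big(\frac1{\log L}+L\kappa+L\sqrt a\Big)+6a\sum_{y_j>\kappa a}D_j
\end{equation}
is a loss bound at scale $a$. Part (a) follows with $\kappa=1$ and $L=2$. For (b), choose $L$ large, then $\kappa$ small, and then $n_0$ large, so that $2^{-n_0}\le\min(\delta,1/3)$ and the first term is at most $\delta\beta/2$ for $a\le2^{-n_0}$. The sum of the second term over all dyadic $a$ is at most $12\beta/\kappa$. It is therefore at most $\delta\beta/2$ for some $a=2^{-n}$ with $n_0\le n\le n_0+24/(\kappa\delta)$.

\emph{Step 1: grouping the coordinates.}
For $\vartheta\in[0,1)$ and $k\in\Z$ put $t_k=L^{\vartheta-k}$ and
\[
B_k=\{j:\ t_{k+1}<D_j\le t_k,\ y_j\le\kappa a\},\qquad S_k=\bigcup_{i\le k}B_i.
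\]
An index $j\in B_i$ contributes at most $2t_{i+1}y_j$ to $\sum_kt_ky(S_{k-1})$. The average of this over $\vartheta$ is at most $2D_jy_j/\log L$. So we can fix $\vartheta$ such that
\begin{equation}\label{eq:bands}
\sum_kt_ky(S_{k-1})\le\frac{2\beta}{\log L},\qquad
\sum_kt_ky(S_k)\le2L\beta;
\end{equation}
the second inequality holds for every $\vartheta$.

\emph{Step 2: extending vectors into $\ran A$.}
For $S=S_k$, regard $Y_S=I_SYI_S$ as an operator on $\CC^S$. Its spectral subspace $E_k$ for $[0,1/2]$ has codimension at most $2y(S)$. Define
\[
K_k=-I_{S^c}Y(1-Y_S)^{-1}P_{E_k}:\CC^S\to\CC^{S^c},
\]
with the inverse taken on $E_k$. For $z\in E_k$ we have
\[
z+K_kz=(I-Y)(1-Y_S)^{-1}z\in\ran A.
\]
Moreover, $I_SYI_{S^c}YI_S=Y_S-Y_S^2$ gives $K_k^*K_k\le2Y_S$. In particular $\|K_ke_j\|^2\le2y_j$.

\emph{Step 3: the walk.}
We run a finite martingale $w$ that starts at $p$. It has one stage for each nonempty $B_k$, in increasing order of $k$. Stage $k$ consists of two moves, each of which adds a vector $z+K_kz$ with $z\in E_k$ supported on $B_k$.

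Let $\zeta$ denote the sum of all the terms $K_iz$ added so far. A coordinate $j\in B_k$ equals $p_j+\zeta_j$ until stage $k$, changes only through $z_j$ during that stage, and is constant afterwards. A coordinate that lies in no $B_k$ always equals $p_j+\zeta_j$. We shall maintain $\|\zeta\|_\infty\le a$. Thus $|p_j+\zeta_j|\le r_j$, and at the start of stage $k$ the \emph{residuals}
\[
\rho_j=r_j^2-|w_j|^2,\qquad j\in B_k,
\]
lie in $[0,8a]$.

Call $l\notin S_k$ \emph{blocked} if $|\zeta_l|>a/2$ at the start of stage $k$, and let $n_k$ be the number of blocked indices. Both moves of the stage use this same set of blocked indices and are made as follows. Using the current residuals, choose $\xi_j\in\CC$, $j\in B_k$, with $|\xi_j|^2=\rho_j$ and $\re(\overline{w_j}\xi_j)=0$. Let $\Xi=\diag(\xi_j)$. The subspace
\[
T=\{s\in\R^{B_k}:\ \Xi s\in E_k,\ (K_k\Xi s)_l=0\text{ for all blocked }l\}
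\]
has codimension at most $4y(S_k)+2n_k$. For $s\in T$, let $Ms$ list the real and imaginary parts of the coordinates of $(6/a)K_k\Xi s$. Then $\|M\|_{\HS}^2\le72a^{-2}\sum_{j\in B_k}\rho_jy_j$.

Apply Theorem \ref{thm:BP} to the projection onto the graph of $M$. Writing $\E'$ for expectation conditional on the past, we obtain a centered $s\in T$ with
\[
\|s\|_\infty\le1,\qquad\|Ms\|_\infty\le1,\qquad \E'ss^T=(1+M^TM)^{-1}P_T.
\]
We move with $z=\Xi s$. Then $K_kz$ vanishes at the blocked indices and $\|K_kz\|_\infty\le a/4$, so the two moves preserve $\|\zeta\|_\infty\le a$. The residual $\rho_j$ decreases to $\rho_j-|z_j|^2\ge0$. Hence the total displacement $v$ of the walk lies in $\ran A$ and satisfies the first condition in \eqref{eq:lossdef}.

\emph{Step 4: the residuals.}
For a move in stage $k$, put $Z=\E'zz^*$ and
\[
\Gamma=\diag(\rho_j)_{j\in B_k}-Z=\Xi(I-\E'ss^T)\Xi^*.
\]
Both matrices lie between $0$ and $8aI$, and $\tr\Gamma$ is the conditional mean of the sum of the new residuals. Since $(1+M^TM)^{-1}\ge1-M^TM$,
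\begin{equation}\label{eq:Gamma}
\tr\Gamma\le8a\Big(4y(S_k)+2n_k+72a^{-2}\sum_{j\in B_k}\rho_jy_j\Big).
\end{equation}
Also $\E'\|K_kz\|^2\le16a\,y(B_k)$. As $\zeta$ is a martingale, at the start of stage $k$ we have
\begin{equation}\label{eq:zeta}
\E\|\zeta\|^2\le32a\,y(S_{k-1}),\qquad a\,\E n_k\le128\,y(S_{k-1}).
\end{equation}
Using $\rho_j\le8a$ in \eqref{eq:Gamma}, we get $\E\tr\Gamma\le Cy(S_k)$ for both moves. For the second move we use instead $y_j\le\kappa a$ and the bound just obtained for the first. This shows that the final residuals satisfy
\begin{equation}\label{eq:final}
\E\sum_{j\in B_k}\rho_j^{\mathrm{end}}\le C\big(y(S_{k-1})+(a+\kappa)y(S_k)\big).
\end{equation}
At the start of stage $k$, the mean of $\rho_j$ is $r_j^2-|p_j|^2-\E|\zeta_j|^2$. In each move, $\sum_{j\in B_k}D_j\rho_j$ decreases by $\|A_0z\|^2$. Finally, $r_j^2-|p_j|^2\le6a$ for all $j$, which bounds the contribution of the indices that lie in no $B_k$. Thus \eqref{eq:zeta}, \eqref{eq:final} and \eqref{eq:bands} give
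\begin{equation}\label{eq:diagonal}
\begin{split}
\sum_{\text{moves}}\E\|A_0z\|^2\ge D[r]-D[p]
&-C\beta\Big(\frac1{\log L}+L(a+\kappa)\Big)\\
&-6a\sum_{y_j>\kappa a}D_j.
\end{split}
\end{equation}

\emph{Step 5: the off-diagonal part.}
For a move in stage $k$, keeping only the coordinates in $B_k$ gives
\[
\|A(z+K_kz)\|^2\ge\|A_0z\|^2+2\re\langle I_{B_k}A_1(z+K_kz),A_0z\rangle.
\]
Since $A_1$ has zero diagonal, the conditional mean of the inner product is $\tr\big(A_0I_{B_k}A_1(K_kZ-\Gamma)\big)$. Put $\beta_k=\|I_{B_k}A_1\|_{\HS}^2$. Then
\[
\|A_0I_{B_k}A_1\|_{\HS}^2\le t_k\beta_k,\quad
\|K_kZ\|_{\HS}^2\le Ca^2y(B_k),\quad
\|\Gamma\|_{\HS}^2\le8a\tr\Gamma.
\]
So the mean of the inner product has modulus at most $C(at_k\beta_ky(S_k))^{1/2}$. By Cauchy--Schwarz, \eqref{eq:bands} and $\sum_k\beta_k\le\beta$, these bounds sum to at most $C\sqrt{aL}\,\beta$. By orthogonality of martingale increments, $\E\|Av\|^2$ is the sum of $\E\|A(z+K_kz)\|^2$ over all moves. Together with \eqref{eq:diagonal}, this proves \eqref{eq:loss}.
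\end{proof}

We can now correct a small violation of the bound without changing the Gram matrix. Let $\Omega=[0,1]^n$. By a \emph{coupling} we mean a Borel probability measure on $\Omega\times\D^\N$ whose first marginal is $\lambda$. We denote the second variable by $w$. The couplings form a weakly compact convex set. On this set $\E[\phi\,\psi(w)]$ is continuous whenever $\phi\in L^1(\Omega)$ and $\psi$ is continuous, as one sees by approximating $\phi$ by continuous functions.

\begin{proposition}\label{prop:correct}
For every $\eps>0$ there is $\eta>0$ with the following property. Let $f=(f_j)$ and $u=(u_j)$ be sequences in $L^2(\Omega)$ with the same Gram matrix $G$, where $0\le G\le I$. Suppose that
\[
\sup_j|f_j|\le1\ \text{ a.e.},\qquad \int_\Omega\sup_j|u_j-f_j|^2\le\eta^2.
\]
Let $R\ge0$ be a matrix with finitely many nonzero entries and $\tr R\le1$. Then there is a coupling such that $\E w_j\overline{w_k}=G_{jk}$ for all $j,k$, and
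\[
\E R[w-u]\le\eps':=\eps+2\sup_{\lambda(X)\le\eps}\int_XR[u].
\]
\end{proposition}

\begin{proof}
By compactness it suffices to treat the first $N$ coordinates, for every $N$ so large that $R$ is supported on them. From now on all vectors lie in $\CC^N$.

Suppose that no such coupling exists. Then the compact convex set of all pairs $(\E ww^*,\E R[w-u])$ misses $\{G\}\times(-\infty,\eps']$. By separation, there are a Hermitian $Q_0$ and $\alpha\ge0$ with
\[
\max_{\text{couplings}}\E\big(Q_0[w]-\alpha R[w-u]\big)<\tr(Q_0G)-\alpha\eps'.
\]
The coupling $w=f$ shows that $\alpha\ne0$, so we may take $\alpha=1$. Put $Q=Q_0-R$ and define a function on $\Omega$ by
\[
\Psi=\max_{w\in\D^N}\big(Q[w]+2\re\langle R(w-u),u\rangle\big).
\]
The expression being maximized equals $Q_0[w]-R[w-u]-R[u]$. Choosing near-maximizers measurably from a countable dense set, we get
\begin{equation}\label{eq:sep}
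\E\Psi<\tr(QG)-\eps'.
\end{equation}

\emph{Step 1: the structure of $Q$.}
Let $m=\max_{w\in\D^N}Q[w]$. Testing $\Psi$ on a maximizer and on its negative gives $\Psi\ge m-2R[u]$. Since $\E R[u]\le1$, it follows from \eqref{eq:sep} that $m\le\tr(QG)+2\le\tr Q_++2$. Take $A=Q_+^{1/2}$, with $D$ and $\beta$ as above. On $\ran A$ we have $Q[v]=\|Av\|^2$, so Theorem \ref{thm:rem} gives $m\ge\tr Q_++10^{-8}\beta$. As $\tr Q_+=\tr D+\beta$, we conclude that
\[
\beta\le C,\qquad \tr D\le m\le\tr D+C.
\]
Put $Q_1=Q-D$. For $p,r,v$ as in \eqref{eq:lossdef}, we have $p+v\in\D^N$ and
\begin{equation}\label{eq:use}
\E Q[p+v]\ge Q_1[p]+D[r]-\omega.
\end{equation}
With $r=(1,\dots,1)$ and Lemma \ref{lem:fill}(a), this gives $Q_1[p]\le C$ whenever $\|p\|_\infty\le2/3$. By homogeneity,
\begin{equation}\label{eq:Q1}
Q_1[p]\le C\|p\|_\infty^2\quad(p\in\CC^N),
\qquad \tr(Q_1G)=\E Q_1[f]\le C.
\end{equation}

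\emph{Step 2: a lower bound for $\Psi$.}
Let $\delta>0$ and take $a\in[a_0,\delta]$ from Lemma \ref{lem:fill}(b). Let $X=\{\|u-f\|_\infty>a\}\subseteq\Omega$. At a point outside $X$, put
\[
p=(1-2a)u,\qquad r_j=(1-2a)|f_j|+2a.
\]
Then $a\le r_j-|p_j|\le3a$ and $|f_j|\le r_j\le1$. Testing $\Psi$ on $w=p+v$ and averaging over $v$, we obtain from \eqref{eq:use}
\[
\Psi\ge(1-2a)^2Q_1[u]+D[f]-\delta\beta-4aR[u]\qquad\text{outside }X.
\]
On $X$ we use $\Psi\ge m-2R[u]$, $m\ge D[f]$ and \eqref{eq:Q1} to get
\[
\Psi\ge(1-2a)^2Q_1[u]+D[f]-C\|u\|_\infty^2-2R[u].
\]
Moreover, $\lambda(X)\le\eta^2/a_0^2$, and $\|u\|_\infty\le(2/a_0)\|u-f\|_\infty$ on $X$. Since $u$ and $f$ both have Gram matrix $G$, integration and \eqref{eq:Q1} give
\begin{align*}
\E\Psi&\ge(1-2a)^2\tr(Q_1G)+\tr(DG)-C\delta-\frac{C\eta^2}{a_0^2}-2\int_XR[u]\\
&\ge\tr(QG)-C\delta-\frac{C\eta^2}{a_0^2}-2\int_XR[u].
\end{align*}
Choose $\delta$ and then $\eta$, depending only on $\eps$, such that $C\delta+C\eta^2/a_0^2\le\eps$ and $\eta^2/a_0^2\le\eps$. This contradicts \eqref{eq:sep}.
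\end{proof}

\subsection{Completeness}
Let $H$ and $\{x_j\}$ be as in Theorem \ref{thm:main}, and let $S=\sum_j\langle\cdot,x_j\rangle x_j$, so that $0\le S\le I$. Adjoining to the sequence the image of an orthonormal basis under $(I-S)^{1/2}$, we may assume that
\[
x=\sum_j\langle x,x_j\rangle x_j,\qquad
\|x\|^2=\sum_j|\langle x,x_j\rangle|^2,\qquad x\in H.
\]
Put $\|x\|_*=\sup_j|\langle x,x_j\rangle|$. A linear isometry $U$ from $H$ into an $L^2$ space is called \emph{admissible} if $\|Ux_j\|_{L^\infty}\le1$ for all $j$.

\begin{lemma}\label{lem:flat}
Every infinite-dimensional subspace of $H$ contains unit vectors $h$ with $\|h\|_*$ arbitrarily small.
\end{lemma}

\begin{proof}
Fix $k$ and an orthonormal sequence $(b_n)$ in the subspace. The sets $\{j:|\langle b_n,x_j\rangle|>1/k\}$ are finite, and each $j$ lies in only finitely many of them. So we can choose $k$ of the vectors for which these sets are disjoint. Their sum, divided by $\sqrt k$, is a unit vector $h$ with $\|h\|_*\le2/\sqrt k$.
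\end{proof}

We regard $L^2([0,1]^n)$ as a subspace of $L^2([0,1]^{n+1})$ and of $L^2([0,1]^\N)$.

\begin{lemma}\label{lem:step}
Let $U:H\to L^2([0,1]^n)$ be admissible. Let $W\subset H$ be finite, $g\in L^2([0,1]^n)$ and $\eps>0$. Then there is an admissible $U':H\to L^2([0,1]^{n+1})$ with
\[
\|U'x-Ux\|<\eps\quad(x\in W),\qquad \dist(g,U'H)<\eps.
\]
\end{lemma}

\begin{proof}
We may assume $g\notin UH$. Write $g=Ux'+\gamma g_0$, where $g_0$ is a unit vector orthogonal to $UH$. Let $b_1,\dots,b_k$ be an orthonormal basis of the span of $W\cup\{x'\}$, and put $g_i=Ub_i$ for $1\le i\le k$. It suffices to find, for every $\delta>0$, a vector $b_0$ and an admissible $U'$ such that
\begin{equation}\label{eq:goal}
\|U'b_i-g_i\|\le(2+3\sqrt{k+1})\delta,\qquad 0\le i\le k.
\end{equation}

Choose $\eps_0\in(0,\delta^2]$ such that $\int_X|g_i|^2\le\delta^2$ for all $i$ whenever $\lambda(X)\le\eps_0$. Let $\eta$ correspond to $\eps_0$ in Proposition \ref{prop:correct}. By Lemma \ref{lem:flat} there is a unit vector $b_0$ orthogonal to $b_1,\dots,b_k$ with $\|b_0\|_*\le\eta/2$. The operator
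\[
\widetilde Ux=Ux+\langle x,b_0\rangle(g_0-Ub_0)
\]
is an isometry, and $\widetilde Ub_i=g_i$ for $0\le i\le k$. The sequences $f_j=Ux_j$ and $u_j=\widetilde Ux_j$ satisfy the hypotheses of Proposition \ref{prop:correct}.

Choose $N$ so that the vectors $b_i'=\sum_{j\le N}\langle b_i,x_j\rangle x_j$ satisfy $\|b_i'-b_i\|\le\delta$, and put
\[
R[w]=\frac1{k+1}\sum_{i=0}^k\Big|\sum_{j\le N}\langle b_i,x_j\rangle w_j\Big|^2.
\]
Then $\tr R\le1$. Since $R[u]$ is the average of the functions $|\widetilde Ub_i'|^2$, we have $\int_XR[u]\le4\delta^2$ whenever $\lambda(X)\le\eps_0$. We obtain a coupling with
\[
\E w_j\overline{w_l}=\langle x_j,x_l\rangle\quad(j,l\in\N),\qquad \E R[w-u]\le9\delta^2.
\]
By the transfer theorem \cite[Theorem 6.10]{Kallenberg}, every coupling is the law of $(t,w(t,t'))$ under Lebesgue measure for some measurable map $w:[0,1]^n\times[0,1]\to\D^\N$. The assignment $U'x_j=w_j$ extends to an admissible isometry, and $\|U'b_i'-\widetilde Ub_i'\|\le3\sqrt{k+1}\,\delta$. This implies \eqref{eq:goal}.
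\end{proof}

Below we use the fact that any two nonatomic standard Borel probability spaces are isomorphic \cite[Theorem 17.41]{Kechris}. Such an isomorphism induces a unitary operator between the $L^2$ spaces that preserves $L^\infty$ norms.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose $g_n\in L^2([0,1]^n)$ so that every tail of the sequence $(g_n)$ is dense in $L^2([0,1]^\N)$. By \eqref{eq:LTY} there is an admissible $U_1:H\to L^2([0,1])$. Lemma \ref{lem:step} provides inductively admissible isometries $U_{n+1}:H\to L^2([0,1]^{n+1})$ and vectors $z_n\in H$ such that $\|U_{n+1}z_n-g_n\|<2^{-n}$ and
\[
\|U_{n+1}x-U_nx\|<2^{-n},\qquad x\in\{x_1,\dots,x_n,z_1,\dots,z_{n-1}\}.
\]
The $x_j$ span a dense subspace, so $U_n$ converges strongly to an isometry $U:H\to L^2([0,1]^\N)$. It is admissible, because the unit ball of $L^\infty$ is closed in $L^2$. Since $\|Uz_n-g_n\|\le2^{1-n}$, its range is dense. Hence $U$ is unitary. It remains to identify $[0,1]^\N$ with $[0,1]$ as a probability space.
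\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ext}]
Let $E'=[0,1]\setminus E$. We recall why (i) and (ii) are equivalent. Condition (i) says that $e_j\mapsto u_j$ is the first component of a unitary operator $\ell^2\to L^2(E)\oplus L^2(E')$. This happens exactly when $e_j\mapsto u_j$ defines a surjective partial isometry with infinite-dimensional kernel, which is (ii). Clearly (iii) implies (i).

Now let $\{\psi_j\}$ be a basis as in (i). The restrictions $x_j=\psi_j|_{E'}$ form a Bessel sequence with Bessel bound $1$ in $L^2(E')$. Apply Theorem \ref{thm:main}, identify $[0,1]$ with $(E',\lambda/\nu)$, and multiply by $\nu^{-1/2}$. This gives a unitary operator $U$ on $L^2(E')$ with $\|Ux_j\|_{L^\infty(E')}\le\nu^{-1/2}$. The functions $\phi_j=(I\oplus U)\psi_j$ satisfy (iii).

For optimality, restrict to $E$ the union of an orthonormal basis of $L^2(E)$ and one of $L^2(E')$. The resulting sequence satisfies (i), and $u_j=0$ for some $j$. For this index, any orthonormal extension satisfies $1\le\nu\|\phi_j\|_{L^\infty(E')}^2$.
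\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:real}]
The reduction at the start of this subsection and Lemma \ref{lem:flat} are valid over $\R$. By Theorem \ref{thm:BP} and weak compactness, some probability measure on $[-1,1]^\N$ has second moments $\langle x_j,x_k\rangle$. Realizing it on $[0,1]$, as in \cite{LTY}, gives an admissible isometry $U$ into real $L^2([0,1])$.

By Lemma \ref{lem:flat} there is an infinite orthonormal sequence $(h_i)$ with $\sum_i\|h_i\|_*\le\eps/2$. Let $H_0$ be its orthogonal complement. The space $(UH_0)^\perp$ is infinite-dimensional; let $(g_i)$ be an orthonormal basis of it. Define a unitary operator $\widetilde U$ by $\widetilde U=U$ on $H_0$ and $\widetilde Uh_i=g_i$. Then, for every $j$,
\[
|\widetilde Ux_j|\le\Phi:=1+\sum_i\|h_i\|_*\,|g_i-Uh_i|,\qquad \|\Phi\|_{L^2}\le1+\eps.
\]
We finish with a standard change of density. The probability measure $d\mu=\Phi^2\,d\lambda/\|\Phi\|_{L^2}^2$ is nonatomic. The map $g\mapsto\|\Phi\|_{L^2}\,g/\Phi$ is unitary from $L^2(\lambda)$ onto $L^2(\mu)$, and it sends each $\widetilde Ux_j$ to a function bounded by $1+\eps$. Identifying $([0,1],\mu)$ with $([0,1],\lambda)$ gives the real version of Theorem \ref{thm:main}. The real version of Theorem \ref{thm:ext} follows from it as above.
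\end{proof}

\end{document}
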